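\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Haus}{\mathcal H^{n-1}}
\DeclareMathOperator{\supp}{supp}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Refractors for arbitrary norms]{Refractors for arbitrary norms:\\ a solvability criterion and regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study when a point source in one anisotropic medium can be refracted into a prescribed far field pattern in another. The wave fronts are given by norms that need not be nested, smooth or strictly convex. If no source direction meets a target direction at the critical angle, we prove that a Lipschitz interface exists if and only if the data satisfy a strict inequality of Hall type. For $C^1$ strictly convex norms we also construct lenses that surround the source, where critical angles cannot be avoided, and we prove regularity up to the boundary for a second family of solutions.
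\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In a crystal the speed of light depends on its direction, so the wave front issuing from a point is not a round sphere \cite[Chapter XV]{BW}. Guti\'errez, Huang and Mawi \cite{GHM} derived the law of refraction between two media whose wave fronts are the unit spheres of norms $N_1$ and $N_2$. They used it to solve the far field refractor problem, which asks for an interface that turns the light of a point source in medium $I$ into a given distribution of directions in medium $II$. Their existence theorem \cite[Theorem 5.7 and Remark 5.8]{GHM} has three main hypotheses:
\begin{enumerate}
\item[(G1)] one unit sphere lies strictly inside the other;
\item[(G2)] every source direction can be refracted into every target direction;
\item[(G3)] both unit spheres are $C^1$ and strictly convex.
\end{enumerate}
Each excludes a natural situation. The first fails for two differently oriented pieces of the same crystal, the second for a lens that surrounds the source, and the third for biaxial crystals.

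Our main aim is to replace these sufficient conditions by a necessary and sufficient one. Let $\lambda$ be the energy of the source, distributed over a set $\Omega$ of directions $x$. Let $\mu$ be the prescribed energy, distributed over a set $Y$ of outgoing wave vectors $y$. The norms are arbitrary, and we assume that no pair $(x,y)$ is at the critical angle, the threshold of total reflection. This is automatic, for all $\Omega$ and $Y$, when light is slower in medium $II$. For $F\subset Y$ let $V(F)$ be the set of source directions that can be refracted into $F$ without grazing the interface. Theorem \ref{thm:main} says that a Lipschitz interface, of any shape, solves the problem if and only if
\begin{equation}\label{eq:hall}
V(F)=\Omega\quad\text{or}\quad \mu(F)<\lambda(V(F))
\qquad\text{for every compact }\emptyset\neq F\subset\supp\mu .
\end{equation}
In that case there is a solution of envelope type, unique up to dilation, that blocks none of its own outgoing rays. The theorem of \cite{GHM} corresponds to the case in which $V(F)=\Omega$ for every $F$. For isotropic media with indices $n_1<n_2$, the criterion says that the $\infty$-Wasserstein distance between $\lambda$ and $\mu$ is less than $\arccos(n_1/n_2)$. The theorem of Guti\'errez and Huang \cite{GH} requires this bound for the distance between every source direction and every target direction.

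When critical angles occur we do not obtain a necessary and sufficient condition. Example \ref{ex:three} shows that it is then not enough to be able to match $\lambda$ with $\mu$ through admissible pairs. We do prove, under (G3) and with light faster in medium $II$, that (G2) can be dropped for all targets weakly close to the undeviated pattern (Theorem \ref{thm:outer}). This gives closed lenses. The construction uses the envelope opposite to the one used for these media in \cite{GHM}, and it leads to a regularity result (Theorem \ref{thm:reg}). Under density bounds and a convexity condition on the target, these solutions are $C^1$ up to the boundary in $\R^3$, with no assumption on the norms beyond (G3). For $C^2$ norms with positively curved unit spheres they are $C^{1,1/(2n-3)}$ in $\R^n$.

The following work is closest to ours. Condition \eqref{eq:hall} is an analogue of Aleksandrov's condition for the prescription of integral curvature. That problem was treated by optimal transport by Oliker \cite{Ol} and Bertrand \cite{Be1}, and extended to the Gauss image problem in \cite{BLYZZ,Se,Be2}. We borrow from \cite{Be1} the idea of first making the strict inequality uniform. Artstein-Avidan, Sadovsky and Wyczesany \cite{ASW} treat general costs with infinite values, including $-\log(x\cdot y-1)_+$, which is one of ours. From a strict Hall condition and a plan of finite cost they obtain a potential, which may take infinite values. A refractor needs a bounded potential, and we get one from a direct estimate on level sets. For isotropic media, Turnquist \cite{Tu} discusses the obstruction to moving energy too far, and obtains smooth solutions under restrictions on the densities. The reflector problem for norms is due to Caffarelli and Huang \cite{CH}.

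The regularity proof follows the method of Loeper \cite{Lo}, which Guti\'errez and Tournier \cite{GT} applied to isotropic refractors. The exponent $1/(2n-3)$ is the one found by Liu \cite{Li} for smooth costs satisfying the strict Ma--Trudinger--Wang condition. The special role of two-dimensional sources goes back to Aleksandrov; see \cite{FL}. These results concern smooth costs, whereas under (G3) our cost is only $C^1$.

Sections \ref{sec:prelim}--\ref{sec:env} set up the notation, Snell's law and the two kinds of envelope. Section \ref{sec:main} proves the criterion, Section \ref{sec:critical} deals with critical angles, and Section \ref{sec:reg} with regularity. Section \ref{sec:crystals} explains how the criterion applies to crystals.

\section{Preliminaries on norms and couplings}\label{sec:prelim}

Let $n\ge2$ and let $N_1,N_2$ be norms on $\R^n$, with unit spheres $\Sigma_1,\Sigma_2$. The dual norm $N_i^*$ has closed unit ball $B_i^*$ and unit sphere $\Sigma_i^*$. For $x\in\Sigma_1$ and $y\in\Sigma_2^*$, the subdifferentials
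\[
\partial N_1(x)=\{p\in\Sigma_1^*:p\cdot x=1\},\qquad
\partial N_2^*(y)=\{m\in\Sigma_2:m\cdot y=1\}
\]
are nonempty, compact and convex, and they have closed graphs. We regard $y$ as the wave vector of a plane wave in medium $II$, and call the elements of $\partial N_2^*(y)$ the \emph{rays} of $y$. The gradient $p_i=\nabla N_i$ exists almost everywhere and is homogeneous of degree zero.

We call the norms \emph{regular} if (G3) holds. Then the dual spheres are also $C^1$ and strictly convex, and $p_2:\Sigma_2\to\Sigma_2^*$ is a homeomorphism \cite[Section 2]{GHM}. We write $m(y)$ for its inverse. For regular norms, prescribing the energy on wave vectors is therefore the same as prescribing it on rays.

The data of the problem are as follows.
\begin{itemize}
\item $\Omega\subset\Sigma_1$ is the closure of a nonempty, connected, relatively open set $U$. The case $\Omega=\Sigma_1$ is allowed, and $\partial\Omega$ may have positive measure.
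\item $\lambda=f\,dx$, where $0\le f\in L^1(\Omega)$, $dx$ is surface measure, and $\supp\lambda=\Omega$.
\item $Y\subset\Sigma_2^*$ is compact, and $\mu$ is a Borel measure on $Y$ with $\mu(Y)=\lambda(\Omega)$.
\end{itemize}

A \emph{coupling} is a measure $\pi$ on $\Omega\times Y$ with marginals $\lambda$ and $\mu$. By compactness, $\supp\pi$ projects onto $\Omega$ and onto $\supp\mu$. We use Kantorovich duality in the following form \cite[Chapter 1]{Sa}.

\begin{lemma}\label{lem:dual}
If $c\in C(\Omega\times Y)$, there are $\phi\in C(\Omega)$, $\psi\in C(Y)$ and a coupling $\pi$ such that $\phi(x)+\psi(y)\le c(x,y)$ everywhere, with equality on $\supp\pi$.
\end{lemma}

\section{Snell's law for arbitrary norms}\label{sec:snell}

If a line with direction $\nu$ meets $B_2^*$, its \emph{exit point} is its last point in $B_2^*$ as one moves in the direction $\nu$.

\begin{lemma}\label{lem:exit}
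Let $y\in\Sigma_2^*$ and $\nu\ne0$.
\begin{enumerate}
\item[(a)] If $y$ is the exit point of $y+\R\nu$, then $m\cdot\nu\ge0$ for some ray $m$ of $y$.
\item[(b)] Let $m$ be a ray of $y$. If $m\cdot\nu>0$, or if $m\cdot\nu=0$ and $\Sigma_2^*$ is strictly convex, then $y$ is the exit point of $y+\R\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
The right derivative of $s\mapsto N_2^*(y+s\nu)$ at $0$ is the maximum of $m\cdot\nu$ over the rays of $y$. This gives (a). For (b), note that $N_2^*(y+s\nu)\ge1+s\,m\cdot\nu$. If $m\cdot\nu=0$ and $y+s\nu\in B_2^*$ for some $s>0$, then $\Sigma_2^*$ contains a segment.
\end{proof}

Suppose a ray with direction $x\in\Sigma_1$ strikes an interface whose normal $\nu$ points into medium $II$. We state Snell's law as follows: \emph{the refracted wave vector is the exit point of $p_1(x)+\R\nu$.} If this line misses $B_2^*$, the ray is totally reflected. For regular norms, Lemma \ref{lem:exit} shows that this is the law of \cite{GHM}, namely $p_2(m)-p_1(x)\parallel\nu$ with $m\cdot\nu\ge0$.

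An \emph{interface} is a surface $S_\rho=\{\rho(x)x:x\in\Omega\}$ with $\rho$ positive and Lipschitz. Take a positive Lipschitz extension of $\rho$ to $\Sigma_1$, and let $u$ be the function homogeneous of degree one that equals $1/\rho$ on $\Sigma_1$. Then $u=1$ on $S_\rho$. For a.e.\ $x\in\Omega$ the normal $\nabla u(x)$ exists and satisfies $x\cdot\nabla u(x)=u(x)>0$. Changing the extension changes it only on a null set. Let $T_\rho(x)$ be the exit point of $p_1(x)+\R\nabla u(x)$, when there is one.

\begin{definition}
The interface $S_\rho$ is a \emph{solution} of the refractor problem if $T_\rho$ is defined $\lambda$-a.e.\ and $\lambda(T_\rho^{-1}(E))=\mu(E)$ for every Borel set $E\subset\Sigma_2^*$.
\end{definition}

Dilations of a solution are solutions.

\subsection{Physical constraints}
If $x$ is refracted into $y$, then $p_1(x)-y=s\nu$ for some $s\in\R$. For any ray $m$ of $y$ we get
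\begin{equation}\label{eq:signs}
1-x\cdot y=s\,x\cdot\nu,\qquad m\cdot p_1(x)-1=s\,m\cdot\nu .
\end{equation}
The first expression vanishes when the incident ray grazes the interface, and the second when the refracted ray does. Accordingly, we call $(x,y)$ \emph{critical} if $m\cdot p=1$ for some $p\in\partial N_1(x)$ and some ray $m$ of $y$.

\begin{lemma}\label{lem:sign}
If $\Omega\times Y$ contains no critical pair, there are a continuous function $\sigma:Y\to\{1,-1\}$ and $\varepsilon_0>0$ such that
\begin{equation}\label{eq:nc}
\sigma(y)(m\cdot p-1)\ge\varepsilon_0
\quad\text{for all }x\in\Omega,\ y\in Y,\ p\in\partial N_1(x),\ m\in\partial N_2^*(y).
\end{equation}
\end{lemma}

\begin{proof}
For fixed $(x,y)$ the values of $m\cdot p-1$ form an interval that omits $0$, so they have one sign. The subdifferentials have compact graphs. Hence this sign is locally constant in $(x,y)$, and $|m\cdot p-1|$ has a positive minimum. Since $\Omega$ is connected, the sign depends only on $y$.
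\end{proof}

From now on $\sigma:Y\to\{1,-1\}$ is a continuous function. Unless another choice is stated, it is the one from Lemma \ref{lem:sign} whenever there are no critical pairs. Put
\[
h(X,y)=\sigma(y)\bigl(N_1(X)-y\cdot X\bigr),\qquad
\nu(x,y)=\frac{p_1(x)-y}{1-x\cdot y}.
\]
For $x\in\Sigma_1$ with $h(x,y)>0$, the vector $\nu(x,y)$ is the gradient of $\log h(\cdot,y)$ at $x$, and $x\cdot\nu(x,y)=1$. We call such a pair \emph{transmitted} if $y$ is the exit point of $p_1(x)+\R\,\nu(x,y)$. Consider the condition
\begin{equation}\tag{T}\label{eq:T}
\text{for a.e.\ }x\in\Omega,\text{ every pair }(x,y)\text{ with }y\in Y\text{ and }h(x,y)>0\text{ is transmitted.}
\end{equation}
Since $m\cdot\nu(x,y)=\sigma(y)(m\cdot p_1(x)-1)/h(x,y)$, Lemma \ref{lem:exit}(b) gives \eqref{eq:T} in two cases:
\begin{itemize}
\item there are no critical pairs;
\item the norms are regular, $\sigma=1$, and $m(y)\cdot p_1(x)\ge1$ on $\Omega\times Y$.
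\end{itemize}
The inequality in the second case is the form that (G2) takes in \cite[Section 5]{GHM}.

\section{Uniformly refracting surfaces and their envelopes}\label{sec:env}

For $b>0$, the surface $\{h(\cdot,y)=b\}$ has normal $\nu(x,y)$ in the direction $x$. It therefore refracts $x$ into $y$ whenever $(x,y)$ is transmitted. These are the surfaces of \cite[Section 4]{GHM}.

\begin{definition}
Let $b:Y\to(0,\infty)$ be continuous, and let
\[
u(X)=\max_{y\in Y}\frac{h(X,y)}{b(y)}\qquad\text{or}\qquad u(X)=\min_{y\in Y}\frac{h(X,y)}{b(y)} .
\]
If $u>0$ on $\Omega$ and $\rho=1/u$, we call $S_\rho$ an \emph{inner refractor} in the first case and an \emph{outer refractor} in the second. Its \emph{contact set} is
\[
\Gamma=\{(x,y)\in\Omega\times Y:\rho(x)h(x,y)=b(y)\}.
\]
The refractor is \emph{balanced} if some coupling has its support in $\Gamma$.
\end{definition}

The function $u$ is Lipschitz on $\R^n$, so $S_\rho$ is an interface. The set $\Gamma$ is compact, it projects onto $\Omega$, and $h>0$ on it.

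\begin{lemma}\label{lem:env}
Let $S_\rho$ be an inner or an outer refractor.
\begin{enumerate}
\item[(a)] For a.e.\ $x\in\Omega$ we have $\nabla u(x)=u(x)\nu(x,y)$ whenever $(x,y)\in\Gamma$.
\item[(b)] Suppose that for a.e.\ $x$ all pairs $(x,y)\in\Gamma$ are transmitted. Then for a.e.\ $x$ the only $y$ with $(x,y)\in\Gamma$ is $T_\rho(x)$, and $S_\rho$ is a solution if and only if it is balanced.
\item[(c)] Two balanced inner refractors differ by a dilation, and so do two balanced outer refractors.
\end{enumerate}
\end{lemma}

\begin{proof}
If $(x,y)\in\Gamma$, then $u-h(\cdot,y)/b(y)$ has a global extremum at $x$. This gives (a) wherever $u$ and $N_1$ are differentiable.

The first claim in (b) follows from (a). A coupling supported in $\Gamma$ is then concentrated on the graph of $T_\rho$, so $T_\rho$ pushes $\lambda$ to $\mu$. Conversely, if $S_\rho$ is a solution, then $(\mathrm{id},T_\rho)_\#\lambda$ is a coupling supported in $\Gamma$.

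The proof of (c) is the usual one for Kantorovich potentials. Let $(\rho_i,b_i)$, $i=1,2$, be inner refractors with couplings $\pi_i$ supported in $\Gamma_i$, and set
\[
D(x,y)=\log\frac{\rho_1(x)}{\rho_2(x)}+\log\frac{b_2(y)}{b_1(y)} .
\]
Since $\rho_ih\le b_i$, we have $D\ge0$ on $\Gamma_1$ and $D\le0$ on $\Gamma_2$. For outer refractors the two inequalities are reversed. The couplings have the same marginals, so $\int D\,d\pi_1=\int D\,d\pi_2$. Hence $D=0$ on $\supp\pi_1$, which means $\supp\pi_1\subset\Gamma_1\cap\Gamma_2$. Thus every $x\in\Omega$ has a contact point common to both refractors. By (a), $\log(u_1/u_2)$ has zero gradient a.e.\ in the connected open cone over $U$. It is constant there, and by continuity on $\Omega$.
\end{proof}

\section{The refractor problem without critical pairs}\label{sec:main}

In this section we take $Y=\supp\mu$, which does not change the problem, and normalize $\lambda(\Omega)=1$. For nonempty compact $F\subset Y$ put
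\[
H_F(x)=\max_{y\in F}h(x,y),\qquad V(F)=\{x\in\Omega:H_F(x)>0\}.
\]
Each $H_F$ is continuous. We first show that \eqref{eq:hall} is automatically uniform.

\begin{lemma}\label{lem:margin}
If \eqref{eq:hall} holds, there is $\delta\in(0,1)$ such that every nonempty compact $F\subset Y$ satisfies
\begin{equation}\label{eq:margin}
H_F>\delta\ \text{ on }\Omega\qquad\text{or}\qquad \mu(F)+\delta\le\lambda(\{H_F>\delta\}).
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $F_k$ violates \eqref{eq:margin} with $\delta=1/k$. Along a subsequence, $F_k$ converges in the Hausdorff metric to a nonempty compact set $F$, and $H_{F_k}\to H_F$ uniformly. Then $\min_\Omega H_F\le0$, so $V(F)\ne\Omega$. Every neighborhood of $F$ contains $F_k$ for large $k$. Together with Fatou's lemma, this gives
\[
\mu(F)\ge\limsup_k\mu(F_k)\ge\liminf_k\lambda(\{H_{F_k}>1/k\})\ge\lambda(V(F)),
\]
contrary to \eqref{eq:hall}.
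\end{proof}

\begin{theorem}\label{thm:main}
Let $N_1,N_2$ be arbitrary norms, and assume \eqref{eq:T}. The following are equivalent.
\begin{enumerate}
\item[(i)] Some inner refractor is a solution.
\item[(ii)] Some coupling has its support in $\{h>0\}$.
\item[(iii)] Condition \eqref{eq:hall} holds.
\end{enumerate}
The solution in \textup{(i)} is unique up to dilation.

If $\Omega\times Y$ contains no critical pair, then \eqref{eq:T} holds and these statements are also equivalent to
\begin{enumerate}
\item[(iv)] Some Lipschitz interface is a solution.
\end{enumerate}
In this case no refracted ray of the solution in \textup{(i)} meets the interface a second time.
\end{theorem}

\begin{proof}
By \eqref{eq:T} and Lemma \ref{lem:env}(b), an inner refractor is a solution exactly when it is balanced. This gives (i)$\Rightarrow$(ii). Uniqueness follows from Lemma \ref{lem:env}(c).

\smallskip
\emph{(ii)$\Rightarrow$(iii).} By compactness, $h\ge\delta$ on $\supp\pi$ for some $\delta>0$. Hence
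\[
\mu(F)=\pi(\Omega\times F)\le\lambda(\{H_F\ge\delta\}).
\]
The set $\{H_F\ge\delta\}$ is nonempty because $\supp\pi$ projects onto $Y$. If $V(F)\ne\Omega$, then $H_F$ also takes a value that is at most $0$. Since $\Omega$ is connected, the relatively open set $\{0<H_F<\delta\}$ is then nonempty. It has positive $\lambda$-measure, so $\mu(F)<\lambda(V(F))$.

\smallskip
\emph{(iii)$\Rightarrow$(i).} Take $\delta$ from Lemma \ref{lem:margin}, and set
\[
M=\max\Bigl\{1,\max_{\Omega\times Y}h\Bigr\},\qquad L=\frac M\delta,\qquad J=\Bigl\lfloor\frac1\delta\Bigr\rfloor,\qquad \varepsilon=\frac{\delta}{2L^{J}} .
\]
Let $h_\varepsilon=\max\{h,\varepsilon\}$, so that $h_\varepsilon\le M$. Apply Lemma \ref{lem:dual} to the cost $-\log h_\varepsilon$ and exponentiate. We get positive continuous functions $\rho,b$ and a coupling $\pi$ with
\begin{equation}\label{eq:trunc}
\rho(x)h_\varepsilon(x,y)\le b(y)\quad\text{on }\Omega\times Y,\quad\text{with equality on }\supp\pi .
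\end{equation}
Multiplying $\rho$ and $b$ by the same constant, we may assume $\min b=1$. We show that the truncation is inactive on $\supp\pi$.

For $j\ge0$ let $F_j=\{b\le L^j\}$, a nonempty compact set. By \eqref{eq:trunc},
\begin{equation}\label{eq:level}
\rho(x)\le L^j/\delta\qquad\text{whenever }H_{F_j}(x)>\delta .
\end{equation}
For such an $x$, any $y$ with $(x,y)\in\supp\pi$ satisfies $b(y)\le M\rho(x)\le L^{j+1}$. Therefore
\[
\lambda(\{H_{F_j}>\delta\})\le\mu(F_{j+1}).
\]
So the second alternative in \eqref{eq:margin} for $F_j$ implies $\mu(F_{j+1})\ge\mu(F_j)+\delta$. This cannot happen for all $j=0,\dots,J$, because $(J+1)\delta>1$. Hence the first alternative holds for some $j\le J$, and \eqref{eq:level} gives $\rho\le L^J/\delta$ on all of $\Omega$.

On $\supp\pi$ we now have $h_\varepsilon=b/\rho\ge\delta L^{-J}>\varepsilon$, and so $h_\varepsilon=h$ there. Thus $\rho h\le b$ everywhere, with equality on $\supp\pi$. Since $\supp\pi$ projects onto $\Omega$, it follows that $1/\rho(x)=\max_yh(x,y)/b(y)$ on $\Omega$. So $S_\rho$ is a balanced inner refractor.

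\smallskip
Assume now that there are no critical pairs. Clearly (i)$\Rightarrow$(iv).

\emph{(iv)$\Rightarrow$(ii).} Let $S_\rho$ be a solution. For $\lambda$-a.e.\ $x$, the point $y=T_\rho(x)$ lies in $Y$ and $p_1(x)-y=s\nabla u(x)$ for some $s$. By Lemma \ref{lem:exit}(a), some ray $m$ of $y$ satisfies $0\le m\cdot\nabla u(x)\le C$, where $C$ depends only on $N_2$ and the Lipschitz constant of $u$. From \eqref{eq:signs} and \eqref{eq:nc} we get $\sigma(y)s\ge\varepsilon_0/C$, and then
\[
h(x,y)=\sigma(y)\,s\,u(x)\ge\frac{\varepsilon_0}{C\max\rho}.
\]
The coupling $(\mathrm{id},T_\rho)_\#\lambda$ is supported in the closed set defined by this inequality.

\smallskip
Finally, let $S_\rho$ be the inner refractor, let $(x,y)\in\Gamma$, and let $m$ be a ray of $y$. Put $X_0=\rho(x)x$, and suppose that $X_1=X_0+tm\in S_\rho$ with $t>0$. Then $h(X_1,y)\le b(y)=h(X_0,y)$. Choose $q_i\in\partial N_1(X_i/N_1(X_i))$. By convexity,
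\[
t(m\cdot q_0-1)\le N_1(X_1)-N_1(X_0)-t\le t(m\cdot q_1-1).
\]
By \eqref{eq:nc}, both outer terms have the sign $\sigma(y)$. The middle term multiplied by $\sigma(y)$ is $h(X_1,y)-h(X_0,y)$. So this difference is positive, which is a contradiction.
\end{proof}

\begin{remark}
Theorem \ref{thm:main} contains \cite[Theorems 5.6 and 5.7]{GHM}. There $N_2<N_1$ and \eqref{eq:T} holds with $\sigma=1$. Also $h(x,y)\ge1-N_2(x)>0$, so $V(F)=\Omega$ for every $F$. An inner refractor is then a refractor in the sense of \cite[Definition 5.1]{GHM}, and a dilation makes it pass through the prescribed point.
\end{remark}

If light is slower in medium $II$ along the target rays, no other hypothesis is needed.

\begin{corollary}\label{cor:slow}
Suppose that $N_1(m)<1$ for every ray $m$ of every $y\in Y$, as is the case if $N_1<N_2$. Then, for any $\Omega$, the problem has a Lipschitz solution if and only if \eqref{eq:hall} holds with
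\[
V(F)=\{x\in\Omega:x\cdot y>1\text{ for some }y\in F\}.
\]
In particular, let $N_i=n_i|\cdot|$ with $n_1<n_2$, and regard $\lambda$ and $\mu$ as measures on $S^{n-1}$. Then a solution exists if and only if
\[
W_\infty(\lambda,\mu):=\inf_\pi\max_{(x,y)\in\supp\pi}\angle(x,y)<\arccos(n_1/n_2),
\]
where the infimum is over all couplings.
\end{corollary}

\begin{proof}
Since $m\cdot p\le N_1(m)<1$, there are no critical pairs and $\sigma=-1$. In the isotropic case $h(x,y)=(n_2/n_1)\cos\angle(x,y)-1$, and the last condition is (ii).
\end{proof}

\section{The refractor problem with critical pairs}\label{sec:critical}

In this section and the next, the norms are regular, $\sigma$ is constant, and
\begin{equation}\label{eq:pos}
h>0\quad\text{on }\Omega\times Y .
\end{equation}
If $N_2<N_1$ and $\sigma=1$, then \eqref{eq:pos} holds for all $\Omega$ and $Y$. We call $(x,y)$ \emph{strictly transmitted} if $\sigma(m(y)\cdot p_1(x)-1)>0$. This is an open condition, and it implies that the pair is transmitted.

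The next example shows that \eqref{eq:T} cannot be dropped from Theorem \ref{thm:main}, even if (ii) is strengthened to require strictly transmitted pairs.

\begin{example}\label{ex:three}
Let $n=2$, $N_1=|\cdot|$ and $N_2=\kappa|\cdot|$, where $\kappa=\cos\theta_0$ and $\pi/3<\theta_0<\pi/2$. Let $\lambda$ be arc length on $\Omega=S^1$. Let $Y$ consist of the three points $y_j\in\Sigma_2^*$ at the angles $\theta_j=2\pi j/3$, $j\in\mathbb Z/3$. The direction $\theta$ can be refracted into $y_j$ exactly when its angular distance from $\theta_j$ is at most $\theta_0$.

The directions that can reach both $y_j$ and $y_{j+1}$ form an arc $J_j$ of length $a=2\theta_0-2\pi/3$. The remaining directions form three arcs centered at the $\theta_j$, from which only $y_j$ can be reached. If a part of $J_j$ of measure $t_j$ is sent to $y_{j+1}$ and the rest to $y_j$, then
\[
\mu(\{y_j\})=2\pi/3+t_{j-1}-t_j .
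\]
Define $\mu$ by the choice $(t_0,t_1,t_2)=(a-\varepsilon,a-\varepsilon,\varepsilon)$, with $\varepsilon>0$ small. Send to $y_{j+1}$ the subarc of $J_j$ of length $t_j$ nearest to it. This gives a coupling with all deviations at most $\theta_0-\varepsilon$, so its support consists of strictly transmitted pairs.

Suppose that $S_\rho$ is a solution. Its numbers $t_j$ differ from the chosen ones by a common constant. This constant has size at most $\varepsilon$, since $0\le t_j\le a$. Let $k(\tau)=\log(1-\kappa\cos\tau)$. By Snell's law, $(\log u)'(\theta)=k'(\theta-\theta_j)$ a.e.\ on the set sent to $y_j$. We integrate this over the circle. The three centered arcs contribute $0$, because $k$ is even. An arc $J_j$ sent entirely to $y_j$ would contribute $I=k(\theta_0)-k(2\pi/3-\theta_0)>0$, and one sent entirely to $y_{j+1}$ would contribute $-I$. Hence
\[
0=\int_{S^1}(\log u)'\,d\theta=-I-I+I+O(\varepsilon),
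\]
which is false for small $\varepsilon$. So there is no solution.
\end{example}

Outer refractors nevertheless solve the problem for a weakly open set of targets. We fix $\lambda$ and $Y$, and let $\mu$ range over all measures on $Y$ of mass $\lambda(\Omega)$.

\begin{theorem}\label{thm:outer}
For each $\mu$ there is a balanced outer refractor $\rho_\mu$, unique up to dilation. Let $\Gamma_\mu$ be its contact set for the choice $b(y)=\min_{x\in\Omega}\rho_\mu(x)h(x,y)$. Let $\mathcal O$ be the set of $\mu$ for which every pair in $\Gamma_\mu$ is strictly transmitted.
\begin{enumerate}
\item[(a)] If $\mu\in\mathcal O$, then $S_{\rho_\mu}$ is a solution. If moreover $\sigma=1$, no refracted ray meets it a second time.
\item[(b)] The set $\mathcal O$ is open in the weak topology. It contains every $\mu$ if all pairs in $\Omega\times Y$ are strictly transmitted.
\item[(c)] If $N_2<N_1$, $\sigma=1$ and $Y=p_2(\Omega)$, then $\mathcal O$ contains the undeviated pattern $\mu_0=(p_2)_\#\lambda$.
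\end{enumerate}
In particular, if $N_2<N_1$ and $\Omega=\Sigma_1$, every measure on $\Sigma_2^*$ of mass $\lambda(\Omega)$ in a weak neighborhood of $\mu_0$ is produced by a closed lens around the source.
\end{theorem}

\begin{proof}
Lemma \ref{lem:dual} with the cost $\log h$ gives $\rho$, $b$ and $\pi$ with $\rho h\ge b$, and equality on $\supp\pi$. Replacing $b$ by $\min_x\rho(x)h(x,\cdot)$ preserves both properties. Since $\supp\pi$ projects onto $\Omega$, the surface $S_\rho$ is a balanced outer refractor. Uniqueness is Lemma \ref{lem:env}(c).

(a) The first claim is Lemma \ref{lem:env}(b). Let $\sigma=1$, $(x,y)\in\Gamma_\mu$, $X_0=\rho(x)x$ and $m=m(y)$. For $t>0$ and every $y'\in Y$,
\[
h(X_0+tm,y')-h(X_0,y')\ge t\,m\cdot(p_1(x)-y')\ge t\,(m\cdot p_1(x)-1)>0 .
\]
Thus $u(X_0+tm)>1$, and the ray does not return to the interface.

(b) The second claim is clear. For the first, suppose that $\mu_k\to\mu\in\mathcal O$, and that $(x_k,y_k)\in\Gamma_{\mu_k}$ is not strictly transmitted. Write $\rho_k=\rho_{\mu_k}$, normalized by $\max\rho_k=1$, with corresponding $b_k$ and $\pi_k$. By \eqref{eq:pos}, the functions $\log\rho_k$ are uniformly Lipschitz. Along a subsequence, $\rho_k\to\rho>0$ and $b_k\to b=\min_x\rho(x)h(x,\cdot)$ uniformly, $\pi_k\to\pi$ weakly, and $(x_k,y_k)\to(x,y)$. Passing to the limit in $\int(\rho_kh-b_k)\,d\pi_k=0$ shows that $S_\rho$ is a balanced outer refractor for $\mu$. So it is a dilation of $S_{\rho_\mu}$, and $(x,y)\in\Gamma_\mu$. But $(x,y)$ is not strictly transmitted, which contradicts $\mu\in\mathcal O$.

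(c) Let $\rho(x)=1/(1-N_2(x))$. Then $\rho(x)h(x,y)\ge1$, with equality exactly when $y=p_2(x)$. So $\rho=\rho_{\mu_0}$ up to dilation, and the contact set is the graph of $p_2$. On this graph, $m(y)\cdot p_1(x)=1/N_2(x)>1$.
\end{proof}

\section{Regularity of outer refractors}\label{sec:reg}

Fix $\mu\in\mathcal O$, and write $\rho=\rho_\mu$ and $\Gamma=\Gamma_\mu$. For $x\in\Omega$ let
\[
Q_x=\{\nu(x,y):y\in Y,\ (x,y)\text{ strictly transmitted}\}.
\]
This is a subset of the hyperplane $\{\nu:\nu\cdot x=1\}$. We assume that for some $\Lambda>0$:
\begin{enumerate}
\item[(R1)] $f\le\Lambda$, and $\mu\ge\Lambda^{-1}\Haus$ on $Y$;
\item[(R2)] each $Q_x$ is convex and contains a closed $(n-1)$-dimensional ball of radius $\Lambda^{-1}$.
\end{enumerate}
No convexity or smoothness of $\Omega$ is required.

\begin{remark}
Condition (R2) holds in the following two cases.

First, let $N_2<N_1$, $\sigma=1$ and $Y=\Sigma_2^*$. A line meets the interior $K$ of $B_2^*$ exactly when it has an exit point $y$ with $m(y)\cdot\nu>0$. So $Q_x=\nu(x,K)$.

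Second, suppose that all pairs are strictly transmitted and that $Y$ is the cap cut from $\Sigma_2^*$ by a closed half-space meeting the interior of $B_2^*$. Let $K$ be the convex hull of $Y$. Every line that meets $K$ meets $Y$, so again $Q_x=\nu(x,K)$.

In both cases $\nu(x,\cdot)$ is a projective map whose denominator does not vanish on $K$, so $Q_x$ is convex. On each hyperplane $x\cdot y=\text{const}$ this map is a similarity. Applying it to a central slice of a fixed ball in $K$ gives the required ball.
\end{remark}

Below, $c$ and $C$ denote positive constants that depend only on the data. For $(x_0,y_0),(x_1,y_1)\in\Gamma$ we write
\[
d=|x_0-x_1|,\qquad \ell=|y_0-y_1|,\qquad p=p_1(x_0),\qquad G(X)=N_1(X)-p\cdot X .
\]
On $\Sigma_1$ we have $0\le G(x)\le C|x-x_0|$, and $G$ vanishes only at $x_0$, by strict convexity. Since $\Gamma$ is compact and $p_1$ is uniformly continuous, there is $d_0>0$ such that
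\begin{equation}\label{eq:transv}
\sigma(m(y_i)\cdot p-1)\ge c\qquad\text{for }i=0,1,\text{ whenever }d\le d_0 .
\end{equation}

\begin{lemma}\label{lem:loc}
Suppose that $d\le d_0$ and $\ell>0$, and let $\gamma=1-N_2^*\bigl(\frac{y_0+y_1}2\bigr)>0$. There are a unit vector $e\perp x_0$ and a number $a$ with $|a|\le C$ such that, for $0<\eta\le1/2$, the set
\[
A_\eta=\bigl\{x\in\Omega:\ \ell\,|e\cdot x+aG(x)|+\gamma\,G(x)\le C\,(\eta|x-x_0|+d\ell)\bigr\}
\]
satisfies $\Haus(A_\eta)\ge c\,\ell\,\eta^{n-2}$.
\end{lemma}

\begin{proof}
For $y\in Y$ put $w(y)=1/(1-x_0\cdot y)$ and $\nu(y)=\nu(x_0,y)$, so that $y=p-\nu(y)/w(y)$. Both functions are Lipschitz on $Y$, and $c\le\sigma w\le C$. The proof rests on the identity
\begin{equation}\label{eq:key}
g_y(x):=\frac{h(x,y)}{h(x_0,y)}=\nu(y)\cdot x+w(y)\,G(x).
\end{equation}
We write $\nu_i,w_i,g_i$ for the values at $y_i$.

\emph{Step 1: $|\nu_0-\nu_1|\ge c\ell$.} With $t_i=1/w_i$ we have
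\[
y_1-y_0=(t_0-t_1)\nu_0+t_1(\nu_0-\nu_1).
\]
Now $m(y_0)\cdot(y_1-y_0)\le0$, while $m(y_0)\cdot\nu_0\ge c$ by \eqref{eq:transv}. Hence $t_0-t_1\le C|\nu_0-\nu_1|$. By symmetry the same bound holds for $|t_0-t_1|$, and the claim follows. Put
\[
e=\frac{\nu_0-\nu_1}{|\nu_0-\nu_1|},\qquad a=\frac{w_0-w_1}{|\nu_0-\nu_1|}.
\]
Then $e\perp x_0$ and $|a|\le C$. By \eqref{eq:key},
\begin{equation}\label{eq:diff}
g_0(x)-g_1(x)=|\nu_0-\nu_1|\,(e\cdot x+aG(x)).
\end{equation}

\emph{Step 2: concavity.} For $\nu\in Q=Q_{x_0}$, let $y(\nu)\in Y$ be the exit point of $p+\R\nu$, and put $W(\nu)=w(y(\nu))$. Given $\nu',\nu''\in Q$ and $s\in[0,1]$, let
\[
\bar\nu=(1-s)\nu'+s\nu'',\qquad \bar w=(1-s)W(\nu')+sW(\nu'').
\]
The point
\[
\bar y=p-\frac{\bar\nu}{\bar w}=\frac{(1-s)W(\nu')\,y(\nu')+sW(\nu'')\,y(\nu'')}{\bar w}
\]
is a convex combination of points of $\Sigma_2^*$, so it lies in $B_2^*$. By (R2), $\bar\nu\in Q$. The exit point $y(\bar\nu)=p-\bar\nu/W(\bar\nu)$ does not precede $\bar y$, so $-1/W(\bar\nu)\ge-1/\bar w$. The numbers $W(\bar\nu)$ and $\bar w$ have the same sign, and therefore $W(\bar\nu)\ge\bar w$. Thus $W$ is concave. Moreover,
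\[
1-N_2^*(\bar y)\le N_2^*(y(\bar\nu)-\bar y)\le C\,(W(\bar\nu)-\bar w).
\]
Apply this to $\nu_s=(1-s)\nu_0+s\nu_1$ with $1/4\le s\le3/4$. Both weights in $\bar y$ are then at least $c$, so $1-N_2^*(\bar y)\ge c\gamma$ by convexity. We obtain
\begin{equation}\label{eq:gain}
W(\nu_s)\ge(1-s)w_0+sw_1+c\gamma .
\end{equation}

\emph{Step 3: a tube in the target.} Let $B\subset Q$ be the ball from (R2), and let
\[
E=\{(1-\eta)\nu_s+\eta\nu':1/4\le s\le3/4,\ \nu'\in B\}\subset Q,\qquad F=\{y(\nu):\nu\in E\}.
\]
By Step 1, $\Haus(E)\ge c\ell\eta^{n-2}$. The Lipschitz map $y\mapsto\nu(y)$ sends the Borel set $F$ onto $E$. So (R1) gives
\[
\Lambda\,\Haus(T_\rho^{-1}(F))\ge\lambda(T_\rho^{-1}(F))=\mu(F)\ge c\ell\eta^{n-2}.
\]
By Lemma \ref{lem:env}(b), it now suffices to show that $x\in A_\eta$ whenever $(x,y)\in\Gamma$ and $y\in F$.

\emph{Step 4: localization.} For every $(x',y')\in\Gamma$ and $x''\in\Omega$, the definition of an outer refractor gives
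\[
\frac{u(x'')}{u(x')}\le\frac{h(x'',y')}{h(x',y')}.
\]
Using this for the pairs $(x,y)$, $(x_0,y_0)$ and $(x_1,y_1)$, we find
\[
g_y(x)\le\frac{u(x)}{u(x_0)}\le\min\Bigl\{g_0(x),\ \frac{g_0(x_1)}{g_1(x_1)}\,g_1(x)\Bigr\}.
\]
By \eqref{eq:diff}, $|g_0(x_1)-g_1(x_1)|\le Cd\ell$. Since $c\le g_1\le C$ on $\Omega$, it follows that
\begin{equation}\label{eq:upper}
g_y(x)\le\min\{g_0(x),g_1(x)\}+Cd\ell .
\end{equation}
For a lower bound, write $\nu(y)=(1-\eta)\nu_s+\eta\nu'$. The vector $\nu(y)-\nu_s$ is orthogonal to $x_0$ and has length at most $C\eta$. By concavity, $w(y)\ge W(\nu_s)-C\eta$. Using \eqref{eq:key}, \eqref{eq:gain} and $0\le G(x)\le C|x-x_0|$, we get
\begin{align*}
g_y(x)&\ge(1-s)g_0(x)+sg_1(x)+c\gamma G(x)-C\eta|x-x_0|\\
&\ge\min\{g_0(x),g_1(x)\}+\tfrac14|g_0(x)-g_1(x)|+c\gamma G(x)-C\eta|x-x_0| .
\end{align*}
Comparing with \eqref{eq:upper}, and using \eqref{eq:diff} and Step 1, we conclude that $x\in A_\eta$.
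\end{proof}

\begin{theorem}\label{thm:reg}
Let the norms be regular, let $\mu\in\mathcal O$, and assume \textup{(R1)} and \textup{(R2)}.
\begin{enumerate}
\item[(a)] If $n\le3$, then $\Gamma$ is the graph of a continuous map $T:\Omega\to Y$. The function $u$ is differentiable at every point of $\Omega$, and $\nabla u$ is continuous on $\Omega$.
\item[(b)] If $\Sigma_1$ and $\Sigma_2$ are $C^2$ with positive Gauss curvature, the same holds for every $n$. Moreover, $T$ and $\nabla u$ are H\"older continuous on $\Omega$ with exponent $1/(2n-3)$.
\end{enumerate}
\end{theorem}

\begin{proof}
We first note that there is $r_0>0$ such that, for $r\le r_0$ and $\tau>0$,
\begin{equation}\label{eq:slab}
\Haus\bigl(\{x\in\Sigma_1:|x-x_0|\le r,\ |e\cdot x+aG(x)|\le\tau\}\bigr)\le C\tau r^{n-2}.
\end{equation}
To see this, use the coordinates $x=(x_0+z)/N_1(x_0+z)$ with $z\perp x_0$. They are bi-Lipschitz near $z=0$, uniformly in $x_0$. By homogeneity, the set corresponds to a subset of
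\[
\{|z|\le Cr,\ |e\cdot z+aG(x_0+z)|\le C\tau\}.
\]
The gradient $\nabla G(x_0+z)=p_1(x_0+z)-p_1(x_0)$ tends to $0$ with $z$, uniformly in $x_0$. So for small $r_0$, the function $e\cdot z+aG(x_0+z)$ has derivative at least $1/2$ in the direction $e$. Fubini's theorem gives \eqref{eq:slab}.

(a) Suppose that $x_0=x_1$ and $y_0\ne y_1$. Then $d=0$, and $\ell,\gamma>0$ are fixed. On $A_\eta$ we have $G=O(\eta)$. Since $G$ vanishes only at $x_0$, the set $A_\eta$ lies within a distance $r(\eta)$ of $x_0$, where $r(\eta)\to0$ as $\eta\to0$. On $A_\eta$ we then also have $|e\cdot x+aG(x)|=O(\eta\,r(\eta))$. Lemma \ref{lem:loc} and \eqref{eq:slab} give
\[
\eta^{n-2}=O\bigl(\eta\,r(\eta)^{n-1}\bigr)\qquad\text{as }\eta\to0,
\]
which is impossible for $n\le3$. So the compact set $\Gamma$ is a graph, and the corresponding map $T$ is continuous.

(b) Under these hypotheses $p_1$ is Lipschitz on $\Sigma_1$ and $G(x)\ge c|x-x_0|^2$. Also $\gamma\ge c\ell^2$, because $\Sigma_2^*$ is again $C^2$ with positive curvature. Let $d\le d_0$ and $\ell>0$. For a small constant $\theta>0$ put $r=\theta\ell^{n-2}$ and $\eta=\ell^2r$, and suppose that $d\le\ell r^2$. For $x\in A_\eta$,
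\[
\ell\,|e\cdot x+aG(x)|+c\,\ell^2|x-x_0|^2\le C\ell^2\bigl(r|x-x_0|+r^2\bigr).
\]
Hence $|x-x_0|\le Cr$ and $|e\cdot x+aG(x)|\le C\ell r^2$. Since $\ell$ is bounded, Lemma \ref{lem:loc} and \eqref{eq:slab} apply when $\theta$ is small. They give $\ell(\ell^2r)^{n-2}\le C\ell r^n$, that is, $1\le C\theta^2$. This is false for small $\theta$. Therefore
\[
|x_0-x_1|>\theta^2\,|y_0-y_1|^{2n-3}.
\]
For $d>d_0$ such a bound is trivial. So $\Gamma$ is the graph of a map $T$ that is H\"older continuous with exponent $1/(2n-3)$.

In both cases, $u$ is the minimum of a compact family of functions that are $C^1$ away from the origin, and the minimizer at each $x\in\Omega$ is unique. Hence $u$ is differentiable at $x$, with $\nabla u(x)=u(x)\,\nu(x,T(x))$. The claims about $\nabla u$ follow.
\end{proof}

For example, in $\R^3$ the closed lenses of Theorem \ref{thm:outer} are $C^1$ surfaces whenever (R1) holds. We make no regularity claim for inner refractors beyond Lipschitz continuity.

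\section{Light in crystals}\label{sec:crystals}

Let $n=3$, and consider a medium with constant, symmetric, positive definite permittivity $\mathsf E$ and permeability $\mathsf M$. Let $R$ be the matrix of $v\mapsto y\times v$. The wave vectors $y$ satisfy the Fresnel equation $\det(\mathsf E+R\,\mathsf M^{-1}R)=0$. The application in \cite[Section 6.1]{GHM} is to the case where $\mathsf M$ is a multiple of $\mathsf E$.

In general, put $A(y)=\mathsf M^{-1/2}R\,\mathsf E^{-1/2}$. The equation becomes $\det(\mathrm{Id}-A^tA)=0$. For $y\ne0$ the matrix $A(y)$ has rank two, with nonzero singular values $s_1(y)\ge s_2(y)$. So the two sheets of the Fresnel surface are $W_j=\{s_j=1\}$, $j=1,2$. Each defines a norm
\[
N(X)=\max_{y\in W_j}y\cdot X,
\]
whose dual ball is the convex hull of $W_j$. If the maximum is attained at a smooth point $y$ of $W_j$, then $X$ is normal to $W_j$ at $y$, so $X$ is the physical ray direction of that wave.

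The inner sheet $W_1$ bounds a convex body, because $s_1$ is a norm. For the outer sheet, take the target $Y$ inside $W_2\cap\Sigma_2^*$. An exit point of the convex hull that lies in $Y$ is also the last point where the line meets $W_2$. Thus the solutions given by Theorem \ref{thm:main} obey the law of refraction for the true, possibly nonconvex, sheet.

In a biaxial crystal $W_1$ has conical points and the convex hull of $W_2$ has flat faces \cite[Chapter XV]{BW}. Neither norm satisfies (G3), but Theorem \ref{thm:main} covers both. It also covers two differently oriented pieces of one crystal. For a given mode their unit balls have equal volume, so (G1) never holds. Yet Corollary \ref{cor:slow} decides solvability for every source and every target whose rays are slower in the second piece.

These statements follow one polarization mode in each medium. Like \cite{GHM}, they do not model the division of energy between the reflected wave and the two transmitted waves.

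\end{document}
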